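\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\vara}{\varphi_\alpha}
\newcommand{\scrH}{\mathscr H}

\begin{document}

\title[Haagerup and Kazhdan properties by counting brackets]{The Haagerup and Kazhdan properties of Thompson's groups by counting brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of Thompson's group $V$ is a fraction of two bracketed words, and reducing the fraction cancels exactly the bracketed subwords that they share.
Together with the binomial formula, this shows that the exponential of minus the reduced size is positive definite.
We obtain short proofs of two known results: $V$, and thus $T$, has the Haagerup property, and $V$ has a unitary representation with almost invariant vectors in which $[F,F]$ fixes no nonzero vector.
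\end{abstract}

\maketitle

\section*{Introduction}
Let $F\subset T\subset V$ denote Thompson's three groups, for which the standard reference is \cite{CFP}.
For $g\in V$ put $\ell(g):=n-1$, where $n$ is the least number of leaves of the trees in a pair representing $g$.
This note is about the functions
$$\vara(g):=\al^{2\ell(g)},\qquad g\in V,\quad 0\leq\al\leq 1,$$
with the convention $0^0=1$.

Reznikov showed that $T$ is not a Kazhdan group \cite{Reznikov}, and Farley proved the stronger fact that $V$ has the Haagerup property \cite{Farley}.
Brothier and Jones returned to these questions using representations built from functors on categories of forests \cite{BJ}.
One of their constructions rules out property (T) for all groups between $[F,F]$ and $V$.
A second one joins the regular representation of $V$ to the trivial one and has coefficients equal to $\vara$ on $T$, which gives the Haagerup property for $T$.
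Brothier later reached $V$ by a longer argument of the same kind \cite{Brothier}.
The simplest earlier proof that we know is Farley's, as recast by Hughes \cite{Hughes}.
It lets $V$ act on an infinite set of local embeddings, finds an almost invariant subset, and determines how far each element moves that subset.
This gives a proper cocycle, from which Schoenberg's theorem produces positive definite functions.

In Section \ref{sec:H}, we prove directly that \emph{each $\vara$ is positive definite on $V$}.
We put finitely many group elements over a common denominator and write the resulting quadratic form as a finite sum of squares.
No group action, almost invariant set, cocycle or functor is constructed, and Schoenberg's theorem is not used.
It follows that \emph{$F$, $T$ and $V$ have the Haagerup property}, and that \emph{the $\vara$ are coefficients of a family of representations of $V$ running from the left regular one to the trivial one}.

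In Section \ref{sec:T}, we deduce that \emph{$V$ has a unitary representation with almost invariant vectors in which no infinite subgroup fixes a nonzero vector}.
In particular, \emph{no group between $[F,F]$ and $V$ has property} (T).
Both results of \cite{BJ} thus come from one computation.

The statements are known and the functions $\vara$ are Farley's, see Remark \ref{rem:Farley}; only the proof is offered as new.
The description of $V$ by bracketed words goes back to Thompson and was developed by Dehornoy \cite{Dehornoy}.
Comparing two labelled trees through their common pieces is familiar in other fields, from the Robinson--Foulds distance \cite{RF} and the subtree kernel of Vishwanathan and Smola \cite{VS}.
Expanding a kernel as a sum over common subobjects is the classical way of treating Smith's matrices of greatest common divisors \cite{Smith}.

\section{Definitions and notations}\label{sec:def}
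We use the usual definition of $V$ as a group of fractions, see \cite[Section 1]{BJ} and \cite{CFP}, and write trees as words.
Fix an infinite alphabet.
A \emph{tree} is either a letter or a word $(uv)$, where $u,v$ are trees with no letter in common.
In other terms, it is a rooted planar binary tree whose leaves carry distinct letters.
The symmetric trees of \cite{BJ} are those whose letters are $1,\dots,n$ in some order.

Consider the pairs $(t,s)$ of trees having the same set of letters, and the equivalence relation generated by two moves, each performed on $t$ and $s$ simultaneously:
\begin{itemize}
\item \emph{renaming} the letters by a bijection;
\item \emph{expanding} a letter $x$, that is, replacing it by $(yz)$ where $y,z$ are two new letters.
\end{itemize}
The classes $\frac ts$ form the group $V$, with $\frac ts\cdot\frac sr=\frac tr$ and $(\frac ts)^{-1}=\frac st$.
A pair is \emph{reduced} if it has the least number of letters in its class, so a reduced pair for $g$ has $\ell(g)+1$ letters.
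Finitely many fractions always have a common denominator: expand each of them until its denominator is a complete binary tree of one fixed large depth, and rename.

A \emph{block} of a tree is a subword running from an opening bracket to the matching closing bracket.
The set $S(t)$ of blocks of $t$ is thus given by
$$S(x)=\emptyset \text{ for a letter } x,\qquad S((uv))=\{(uv)\}\cup S(u)\cup S(v).$$
A tree with $n$ letters has $n-1$ blocks.
Blocks are compared as words, so that $(ab)\neq(ba)$ and $((ab)c)\neq(a(bc))$.
For example, $t=(((ab)c)d)$ and $s=((ab)(cd))$ have three blocks each, and $(ab)$ is the only one they share.

\section{Haagerup property}\label{sec:H}
A function $\varphi$ on a group $G$ is positive definite when $\sum_{i,j}c_i\overline{c_j}\,\varphi(g_ig_j^{-1})\geq 0$ for all finite families of elements $g_i\in G$ and complex numbers $c_i$.
For countable $G$, the Haagerup property means that the constant $1$ is the pointwise limit of a sequence of positive definite functions, each vanishing at infinity \cite{AW}.

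The first lemma reads $\ell(g)$ off any pair representing $g$, reduced or not.

\begin{lemma}\label{lem:count}
If $g=\frac ts$, then $\ell(g)=|S(t)\setminus S(s)|$.
\end{lemma}

\begin{proof}
Renaming does not change the right-hand side.
Let $w\mapsto w'$ be the expansion of a letter $x$ into $(yz)$.
It is injective on trees written in the letters of $t$, and
$$S(t')=\{(yz)\}\sqcup\{w':w\in S(t)\},\qquad S(s')=\{(yz)\}\sqcup\{w':w\in S(s)\}.$$
Hence it maps $S(t)\setminus S(s)$ bijectively onto $S(t')\setminus S(s')$.
So the right-hand side depends only on $g$, and we may take $(t,s)$ reduced.

If $t$ and $s$ shared a block, then an innermost block $(yz)$ of it would be shared too, with $y,z$ letters.
Replacing $(yz)$ by a new letter in both trees would give a smaller pair for $g$.
Thus $S(t)$ and $S(s)$ are disjoint, and $|S(t)\setminus S(s)|=|S(t)|=\ell(g)$.
\end{proof}

\begin{lemma}\label{lem:pd}
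For $0\leq \al\leq 1$, the function $\vara$ is positive definite on $V$.
\end{lemma}

\begin{proof}
Put $q:=\al^2$ and write $g_1,\dots,g_m\in V$ over a common denominator as $g_i=\frac{t_i}{s}$.
The sets $S_i:=S(t_i)$ all have the same cardinality $N$, and $g_ig_j^{-1}=\frac{t_i}{t_j}$.
With $k:=|S_i\cap S_j|$, Lemma \ref{lem:count} and the binomial formula give
$$\vara(g_ig_j^{-1})=q^{N-k}=q^{N-k}\big(q+(1-q)\big)^{k}=\sum_{A\subseteq S_i\cap S_j}q^{N-|A|}(1-q)^{|A|}.$$
Therefore, letting $A$ run over the finitely many sets contained in at least one $S_i$,
\[
\sum_{i,j}c_i\overline{c_j}\,\vara(g_ig_j^{-1})=\sum_{A}q^{N-|A|}(1-q)^{|A|}\,\Big|\sum_{i\,:\,A\subseteq S_i}c_i\Big|^2\geq 0.\qedhere
\]
\end{proof}

Up to renaming there are finitely many pairs of trees with a given number of letters, so $\vara$ vanishes at infinity on $V$ when $\al<1$.
Moreover $\vara(g)\to1$ as $\al\to 1$, for every $g$.
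Hence $V$ has the Haagerup property, and by restriction so do $T$ and $F$.

We now pass to representations by the GNS construction \cite[Theorem C.4.10]{BHV}: a positive definite function equal to $1$ at the identity is the coefficient of a cyclic unit vector in a unitary representation, which is unique up to equivalence.
We obtain representations $(\pi_\al,\scrH_\al)$ of $V$ with cyclic unit vectors $\xi_\al$ such that
$$\langle\pi_\al(g)\xi_\al,\xi_\al\rangle=\al^{2\ell(g)},\qquad g\in V.$$
Since $\varphi_0$ is the indicator function of the identity and $\varphi_1=1$, the family starts at the left regular representation $\pi_0$ and ends at the trivial representation $\pi_1$.

\begin{remark}\label{rem:Farley}
Farley's cocycle $c$ satisfies $\Vert c(g)\Vert^2=2\ell(g)$, see \cite[proof of Theorem 2.4]{Farley} and \cite[Remark 1]{BJ}.
Thus $\vara=\exp(-\beta\Vert c\Vert^2)$ for $\al=e^{-\beta}$.
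The idea of measuring $g$ by the difference of two sets is also his, and Lemma \ref{lem:count} is a finite counterpart of his count.
There the sets are translates of one infinite set under an action of $V$.
Here they are finite and depend on the chosen denominator.
This is harmless because positive definiteness is tested on finitely many elements at a time, and it is the reason why no action is needed.
\end{remark}

\begin{remark}
The coefficients of \cite[Section 3]{BJ} agree with $\vara$ on $T$, but for $0<\al<1$ they do not vanish at infinity on $V$.
The vectors used there record the position of each leaf inside a block, and forget which leaves lie in the same block.
For instance, they match the two small blocks of $((ab)(cd))$ with those of $((cb)(ad))$, which adds $\al^2(1-\al^2)^2$ to the value $\al^6$.
In \cite{BJ} such matches are excluded on $T$ by means of the cyclic order.
They never occur when blocks are compared as words, so $V$ costs no more than $T$.
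\end{remark}

\section{Kazhdan's property (T)}\label{sec:T}
A unitary representation $\pi$ of a countable group $G$ has almost invariant vectors if there are unit vectors $\eta_m$ with $\Vert\pi(g)\eta_m-\eta_m\Vert\to0$ for every $g\in G$.
Property (T) requires every such representation to fix a nonzero vector \cite{BHV}.

Put $\al_m:=1-1/m$ and $\pi:=\bigoplus_{m\geq1}\pi_{\al_m}$, and let $\eta_m$ be the vector $\xi_{\al_m}$ of the $m$th summand.
These vectors are almost invariant, since for every $g\in V$ we have
$$\Vert\pi(g)\eta_m-\eta_m\Vert^2=2-2\al_m^{2\ell(g)}\longrightarrow 0 .$$

Let $\zeta$ be a finite linear combination of vectors $\pi(a)\eta_m$ with $a\in V$ and $m\geq 1$.
The function $g\mapsto\langle\pi(g)\zeta,\zeta\rangle$ is a finite linear combination of functions $g\mapsto\varphi_{\al_m}(b^{-1}ga)$ with $a,b\in V$, so it vanishes at infinity.
Such vectors are dense, and norm convergence of vectors implies uniform convergence of their coefficients.
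Hence $g\mapsto\langle\pi(g)\zeta,\zeta\rangle$ vanishes at infinity for every vector $\zeta$.
If $\zeta$ is fixed by an infinite subgroup $H$ of $V$, then this function equals $\Vert\zeta\Vert^2$ on all of $H$, and so $\zeta=0$.

The group $[F,F]$ is infinite, because $F$ is nonabelian and torsion-free \cite{CFP}.
Thus $\pi$ has almost $V$-invariant vectors, while its only $[F,F]$-invariant vector is zero.
Restricting $\pi$, we conclude that property (T) fails for every group between $[F,F]$ and $V$, and indeed for every infinite subgroup of $V$.

\end{document}
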